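\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Av}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\Bs}{\mathbf B_{\mathrm s}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\exc}{e_{\mathrm{xc}}}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
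\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence of minimizers for the Kohn--Sham LSDA model\\ with the full Pauli Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Gontier's existence theorem for the spin-polarized Kohn--Sham model \cite{Gontier} to the full Pauli Hamiltonian, in which the magnetic field acts on the motion of the electrons as well as on their spin. Neutral and positively charged systems have a minimizer, for every admissible local exchange-correlation functional, if the field is uniform, periodic, or $o(|x|^{-1/2})$ at infinity. This rate is optimal: for a suitable admissible functional and a field which is $O(|x|^{-1/2})$, the hydrogen atom has no minimizer. For the exchange functionals of Dirac and Slater, we prove existence for every field that vanishes at infinity.
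\end{abstract}

\section{Introduction}

Kohn--Sham theory \cite{KS} replaces the many-electron problem by a nonlinear one-body problem. In the local density approximation (LDA) this problem is not convex, and compactness can be lost at infinity. Minimizers for neutral and positively charged molecules were obtained by Le Bris \cite{LeBris} and, for the extended model, by Anantharaman and Canc\`es \cite{AC}. Gontier \cite{Gontier} treated the non-collinear local spin density approximation (LSDA) of von Barth and Hedin \cite{vBH}, in any magnetic field that vanishes at infinity. He starts from the Schr\"odinger--Pauli Hamiltonian, but then sets the vector potential to zero and keeps only the Zeeman term. Vector potentials have been included in Hartree--Fock theory for constant or decreasing fields \cite{EL,EM}, and in reduced Hartree--Fock theory for self-generated fields \cite{GL}. These models have no local attractive term.

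The aim of this article is to decide whether Gontier's theorem holds when the vector potential is kept. The difficulty comes from the exchange-correlation energy, which allows electrons to leave the molecule as a self-bound cluster. At a distant point $y$, the remaining ion attracts the cluster with an energy of order $|y|^{-1}$. The spin flip used in \cite{Gontier} disposes of the terms that are linear in the field $\bB$. It leaves a diamagnetic term of order $|\bB(y)|^2$, which is repulsive and can be much larger than $|y|^{-1}$.

We find that the answer depends on the functional. For general functionals, existence holds if $\bB=o(|x|^{-1/2})$, and it can fail if $\bB=O(|x|^{-1/2})$, even under the hypotheses of \cite{AC,Gontier}. For Dirac and Slater exchange it holds for every field that tends to zero, because the clusters are then paramagnetic at every wavelength. We also cover uniform and periodic fields, and we remove two of the hypotheses made on the functional in \cite{Gontier}.

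The general scheme is the concentration-compactness method of Lions \cite{Lions84}, as applied in \cite{AC,Gontier}. We borrow three other ideas. Bounds uniform in a gauge field were derived from index theory by Vafa and Witten \cite{VW}, and we implement this with an operator of Callias type \cite{Callias}. The mass of a cluster is bounded by averaging over cuts by half-spaces, as in \cite{FKN,FNV}. The counterexample uses the modulation method \cite{Weinstein} and a non-degeneracy theorem of Lewin and Rota Nodari \cite{LRN}. Section 2 describes the model. In Section 3 we state the two theorems and reduce them to a series of lemmas, which are proved in Section 4.

\section{The local spin density approximation with orbital magnetism}

Let $p=-\ri\nabla$, let $\sigma$ be the vector of Pauli matrices, and let $\bA\in L^3_{\rm loc}(\R^3,\R^3)$ and $\bB=\curl\bA$. In atomic units, the Pauli kinetic energy on $L^2(\R^3,\C^2)$ is
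\[
\tfrac12D_\bA^2=\tfrac12(p+\bA)^2+\tfrac12\sigma\cdot\bB,\qquad D_\bA:=\sigma\cdot(p+\bA).
\]
In order to include the model of \cite{Gontier}, we allow the spin to feel a different field $\Bs\in L^{3/2}_{\rm loc}(\R^3,\R^3)$, and set
\[
H^0:=\tfrac12(p+\bA)^2+\tfrac12\sigma\cdot\Bs .
\]
The full Pauli model is the case $\Bs=\bB$, and the model of \cite{Gontier} is the case $\bA=0$. Operators are defined through their quadratic forms. The nuclei create the potential
\[
V(x)=-\sum_{i=1}^M\frac{z_i}{|x-x_i|},\qquad z_i>0,\qquad Z:=\sum_{i=1}^Mz_i .
\]

The set of states is
\[
\cP:=\big\{\gamma=\gamma^*:\ 0\le\gamma\le1,\ \Tr\gamma+\Tr((p+\bA)^2\gamma)<\infty\big\}.
\]
A state has the $2\times2$ spin density matrix $R_\gamma(x)=\gamma(x,x)$ and the density $\rho_\gamma=\tr R_\gamma$. By the support of $\gamma$ we mean that of $\rho_\gamma$. We write $\Phi_\rho=\rho*|\cdot|^{-1}$ and $J(\rho)=\frac12\int\rho\,\Phi_\rho$. The extended Kohn--Sham problem is
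\begin{equation}\label{I}
I_\lambda:=\inf\{\cE(\gamma):\gamma\in\cP,\ \Tr\gamma=\lambda\},\qquad
\cE(\gamma):=\Tr(H^0\gamma)+\int V\rho_\gamma+J(\rho_\gamma)+\int\exc(R_\gamma).
\end{equation}
We assume that $\exc$ is a $C^1$ function of the non-negative matrix $R$ which depends only on its eigenvalues $\rho^+\ge\rho^-$, and that
\begin{equation}\label{xc}
\exc(0)=0,\qquad \exc'(R)\le0,\qquad|\exc'(R)|\le C\big((\tr R)^{b_-}+(\tr R)^{b_+}\big),\qquad0<b_-\le b_+<\tfrac23 .
\end{equation}
The functionals of \cite{Gontier} form a subclass. They are given by $\exc(R)=\frac12\big(g(2\rho^+)+g(2\rho^-)\big)$, where $g\in C^1([0,\infty))$ satisfies
\begin{equation}\label{g}
g(0)=0,\quad g'\le0,\quad|g'(t)|\le C(t^{b_-}+t^{b_+}),\quad\limsup_{t\to0^+}t^{-b}g(t)<0\ \text{ for some }1\le b<\tfrac32 .
\end{equation}
The basic example is the $X\alpha$ functional $\exc(R)=-c\tr R^{4/3}$. Dirac exchange corresponds to $c=\frac34(6/\pi)^{1/3}\approx0.93$, and Slater's choice \cite{Slater} to $c=\frac98(6/\pi)^{1/3}\approx1.40$.

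\section{Existence and non-existence results}

Conditions at infinity refer to the essential supremum outside large balls. Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{xc} and one of the following conditions:
\begin{itemize}
\item[(a)] $\Bs\to0$ and $\bB=o(|x|^{-1})$ at infinity;
\item[(b)] $\Bs=\bB$, and $\bB=o(|x|^{-1/2})$ at infinity;
\item[(c)] $\Bs=\bB$, $\bB\to0$ at infinity, and $\exc(R)=-c\tr R^{4/3}$ with $0<c\le\pi^{1/3}$;
\item[(d)] $\bB$ and $\Bs$ are bounded and periodic with respect to a common three-dimensional lattice.
\end{itemize}
Then the problem $I_\lambda$ has a minimizer for every $0<\lambda\le Z$.
\end{theorem}

In (b), the symbol $o$ cannot be replaced by $O$.

\begin{theorem}\label{th2}
There are a function $g$ satisfying \eqref{g} and a smooth bounded vector potential with $|\bB(x)|\le C(1+|x|)^{-1/2}$ such that, for $\Bs=\bB$ and $V(x)=-1/|x|$, the problem $I_1$ has no minimizer.
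\end{theorem}

\noindent\textbf{Remark 1.} Case (a) with $\bA=0$ contains the theorem of \cite{Gontier}. It requires neither the last condition in \eqref{g} nor the additive dependence on $\rho^+$ and $\rho^-$. Case (d) includes uniform fields of any strength.

\medskip\noindent\textbf{Remark 2.} Since $\pi^{1/3}>1.46$, case (c) includes the constants of Dirac and Slater. No bound on the derivatives of $\bB$ is assumed. We do not know whether the rate in (b) can also be dropped for the usual parametrizations of the correlation energy.

\medskip\noindent\textit{Proof of Theorem \ref{th1}.}
Let $\cE^0$ be the functional $\cE$ with $V=0$. When $\bB$ and $\Bs$ vanish at infinity, we denote by $H^\infty$, $\cP^\infty$, $\cE^\infty$ the objects $H^0$, $\cP$, $\cE^0$ for $\bA=\Bs=0$. In case (d) we add a constant to $H^0$ so that its spectrum starts at $0$, which does not change the minimizers, and we put $H^\infty=H^0$, $\cP^\infty=\cP$, $\cE^\infty=\cE^0$. The ball of centre $y$ and radius $r$ is $\Ball(y,r)$.

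\begin{lemma}\label{l1}
Assume \eqref{xc}, and assume that $\bB$ and $\Bs$ vanish at infinity or that (d) holds.
\begin{itemize}
\item[(i)] If $\gamma\in\cP$ and $\Tr\gamma\le\lambda$, then $\|\nabla\sqrt{\rho_\gamma}\|_2^2\le\Tr((p+\bA)^2\gamma)\le4\cE(\gamma)+C_\lambda$.
\item[(ii)] If $\gamma_0\in\cP$, $\gamma_1,\dots,\gamma_N\in\cP^\infty$ and $\sum_{i=0}^N\Tr\gamma_i\le\lambda$, then $I_\lambda\le\cE(\gamma_0)+\sum_{i=1}^N\cE^\infty(\gamma_i)$.
\end{itemize}
\end{lemma}

From a minimizing sequence we extract a part $\gamma_0$ that stays near the nuclei, and possibly one escaping cluster $\gamma'$.

\begin{lemma}\label{l2}
There are $\gamma_0\in\cP$ and $\gamma'\in\cP^\infty$, with traces $\alpha$ and $\beta$, such that $\alpha+\beta\le\lambda$ and
\begin{equation}\label{pair}
\cE(\gamma_0)+\cE^\infty(\gamma')=I_{\alpha+\beta},
\end{equation}
and such that $I_\lambda=I_\alpha$ if $\beta=0$.
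\end{lemma}

If $\alpha=\lambda$, then $\gamma_0$ is a minimizer. We assume from now on that $\alpha<\lambda\le Z$, and seek a contradiction. The first step is to find localized functions of small kinetic energy.

\begin{lemma}\label{l3}
There is a constant $C$ with the following property. For every $K\ge1$ and all sufficiently large $|y|$, there is a normalized $\phi$ supported in $\Ball(y,\ell)$, where $\ell=K|y|^{1/2}$, such that $\la\phi,H^0\phi\ra\le C\ell^{-2}$.
\end{lemma}

This gives control of the mean-field operators
\[
H_{\gamma_0}:=H^0+V+\Phi_{\rho_{\gamma_0}}+\exc'(R_{\gamma_0}),\qquad H^\infty_{\gamma'}:=H^\infty+\Phi_{\rho_{\gamma'}}+\exc'(R_{\gamma'}).
\]

\begin{lemma}\label{l4}
Let $(\gamma_0,\gamma')$ be any pair satisfying \eqref{pair} with $\alpha<Z$. Then $H_{\gamma_0}$ has infinitely many negative eigenvalues. The ranges of $\gamma_0$ and $\gamma'$ are spanned by finitely many eigenfunctions of $H_{\gamma_0}$ and $H^\infty_{\gamma'}$, respectively, with negative eigenvalues. For some $\delta>0$, these functions remain in the form domain after multiplication by $\re^{\delta|x|}$.
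\end{lemma}

Suppose that $\beta=0$. Choose a normalized $\phi\in\ker\gamma_0$ with $\la\phi,H_{\gamma_0}\phi\ra<0$. For small $t>0$, Lemma \ref{l1} gives $I_\lambda\le\cE(\gamma_0+t|\phi\ra\la\phi|)<I_\alpha$, which contradicts Lemma \ref{l2}. Hence $\beta>0$.

The central point is that the cluster can be put back into the field at negligible cost. More precisely, we claim that along some sequence $|y|\to\infty$ there are states $\gamma_y\in\cP$, supported in $\Ball(y,|y|^{1/2})$, with
\begin{equation}\label{key}
\Tr\gamma_y\le\beta,\qquad\Tr\gamma_y\to\beta,\qquad\cE^0(\gamma_y)\le\cE^\infty(\gamma')+o(|y|^{-1}).
\end{equation}

\begin{lemma}\label{l5}
In cases (a), (b) and (d), the claim \eqref{key} holds.
\end{lemma}

Case (c) requires quantitative information on the cluster.

\begin{lemma}\label{l6}
In case (c) we have $\beta\le1$, and in \eqref{pair} we can take $\gamma'=|u\chi\ra\la u\chi|$, where $\chi\in\C^2$ is any unit vector. The function $u$ is smooth and positive, $u+|\nabla u|+|\nabla^2u|\le C\re^{-2\delta|x|}$ for some $\delta>0$, and
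\[
Lu=0,\qquad L:=-\tfrac12\Delta+W-\mu,\qquad W:=\Phi_\rho-\tfrac43c\rho^{1/3},\qquad\rho:=u^2,\qquad\mu<0.
\]
The numbers $T:=\frac12\|\nabla u\|_2^2$, $J:=J(\rho)$, $X:=c\int\rho^{4/3}$ and $Q:=\sum_j\la\partial_ju,L\partial_ju\ra$ satisfy
\begin{equation}\label{num}
2J\le X\le4T,\qquad\beta Q<\tfrac{40}3T^2 .
\end{equation}
\end{lemma}

These inequalities make the averaged second-order response of the cluster negative at every wave vector, and lead to the next statement.

\begin{lemma}\label{l7}
In case (c), the claim \eqref{key} holds.
\end{lemma}

To conclude, cut $\gamma_0$ off smoothly to a state $\gamma_{0,y}$ supported in $\Ball(0,|y|^{1/2})$. By Lemma \ref{l4}, this changes its energy by $O(|y|^{-2})$. The supports of $\gamma_{0,y}$ and $\gamma_y$ are disjoint, so their sum is a state of trace at most $\alpha+\beta$. Lemma \ref{l1}, \eqref{pair} and \eqref{key} yield
\[
I_{\alpha+\beta}\le\cE(\gamma_{0,y})+\cE^0(\gamma_y)+\int\big(V+\Phi_{\rho_{\gamma_{0,y}}}\big)\rho_{\gamma_y}\le I_{\alpha+\beta}-\frac{(Z-\alpha)\beta}{|y|}+o(|y|^{-1}).
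\]
This is a contradiction, so $\alpha=\lambda$.\qed

\medskip\noindent\textit{Proof of Theorem \ref{th2}.}
We construct a nearly incompressible cluster, and a field that oscillates at a zero of the Fourier transform of its density. The first-order response then vanishes, and the second-order response is positive.

Put $t_*=(2/3)^{3/2}$. Let $G_*(t)=t^2-t^{4/3}$ for $t\le t_*$ and $G_*(t)=G_*(t_*)$ for $t\ge t_*$. This function is $C^1$, and $G_*'<0$ on $(0,t_*)$. Define
\[
j(m):=\inf\Big\{\tfrac12\|\nabla u\|_2^2+\int G_*(u^2):\ u\in H^1(\R^3,\R),\ \|u\|_2^2=m\Big\}.
\]

\begin{lemma}\label{l8}
The following holds if $m$ is fixed large enough.
\begin{itemize}
\item[(i)] We have $j(m)<j(m')+j(m-m')$ for $0<m'<m$. Up to translations, non-negative minimizing sequences for $j(m)$ converge in $H^1$ to one radial decreasing function $u_*>0$. It satisfies $u_*^2<t_*$ and $L_*u_*=0$, where $L_*=-\frac12\Delta+G_*'(u_*^2)-\mu_*$ and $\mu_*<0$. Set $\Gamma_*=2u_*^2G_*''(u_*^2)$ and $T_*=\frac12\|\nabla u_*\|_2^2$. Then $L_*+\Gamma_*$ is $H^1$-coercive on $\{u_*,\partial_1u_*,\partial_2u_*,\partial_3u_*\}^\perp$, and $\int\Gamma_*u_*^2\ge40T_*$.
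\item[(ii)] There is a sequence of tuples $(G,\nu,k,u,\mu)$ with $k\to\infty$, $0<\nu\le k^{-8}$, $\mu\to\mu_*$ and $u\to u_*$ in $H^2$, with the following properties. The function $G-G_*$ is supported in a fixed compact subset of $(0,t_*)$ and tends to $0$ in $C^3$. The function $u$ is positive and radial, $\|u\|_2^2=m$, and $u,\nabla u,\nabla^2u$ decay exponentially, uniformly along the sequence. With $\rho=u^2$ and $W=G'(\rho)+\nu\Phi_\rho$,
\[
(-\tfrac12\Delta+W-\mu)u=0,\qquad\widehat\rho=0\ \text{ on the sphere of radius }k .
\]
\end{itemize}
\end{lemma}

For each term of this sequence, put
\[
\varepsilon(x)=(k^8+|x|^2)^{-1/4},\quad\bY(x)=(\sin x_2,\sin x_3,\sin x_1),\quad h=k^{-1}\curl\big(\varepsilon(x)\bY(kx)\big),\quad\bA=\curl h .
\]
Then $\bA$ is smooth and bounded, and $|\curl\bA|\le Ck^2\varepsilon$. We represent a mixed state $\sum_i|\psi_i\ra\la\psi_i|$ by $\psi=(\psi_i)\in H^1(\R^3,\C^2\otimes\ell^2)$, and denote its spin density matrix by $R_\psi$.

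\begin{lemma}\label{l9}
Far enough along the sequence, every such $\psi$ with $\|\psi\|_2^2=m$ satisfies
\begin{equation}\label{lower}
\tfrac12\|D_\bA\psi\|_2^2+\int\tr G(R_\psi)+\nu J(|\psi|^2)-m\nu\int\frac{|\psi|^2}{|x|}>\tfrac12\|\nabla u\|_2^2+\int G(\rho)+\nu J(\rho).
\end{equation}
\end{lemma}

Fix a term for which \eqref{lower} holds and $G'\le0$, and let $\ell=(m\nu)^{-1}$. Take the vector potential $\ell\bA(\ell x)$ and the function $g(t)=2m^{-1}\ell^5G(m\ell^{-3}t/2)$. It satisfies \eqref{g} with $b_\pm=1/3$ and $b=4/3$. Every state of trace one is represented by $m^{-1/2}\ell^{3/2}\psi(\ell x)$ with $\|\psi\|_2^2=m$, and its energy is $\ell^2/m$ times the left side of \eqref{lower}. The same multiple of the right side is the value of $\cE^\infty$ at a state of trace one, so it is at least $I_1$ by Lemma \ref{l1}. Thus $\cE(\gamma)>I_1$ for every state of trace one.\qed

\section{Proofs of the lemmas}

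We first fix gauges. Suppose that the fields vanish at infinity and that $|y|$ is large. On $\Ball(0,|y|/2)$ we have $\bA(y+\cdot)=a_y+\nabla\theta_y$, with $\theta_y\in W^{1,3}$ and
\begin{equation}\label{gauge}
a_y(x)=\int_0^1t\,\bB(y+tx)\times x\rd t,\qquad|a_y(x)|\le|x|\sup_{\Ball(y,|y|/2)}|\bB| .
\end{equation}
Extend $\theta_y$ by zero and define the unitary operator $(U_y\phi)(y+x)=\re^{-\ri\theta_y(x)}\phi(x)$. For $\phi$ supported in that ball, $(p+\bA)U_y\phi=U_y(p+a_y)\phi$. In case (d), we take $y$ in the lattice and let $U_y$ be the magnetic translation, which commutes with $H^0$. In all cases, for compactly supported $\gamma\in\cP^\infty$,
\begin{equation}\label{far}
\cE^0(U_y\gamma U_y^*)\to\cE^\infty(\gamma)\qquad\text{as }|y|\to\infty .
\end{equation}
Throughout, $\zeta_r=\zeta(\cdot/r)$, where $0\le\zeta\le1$ equals $1$ on $\Ball(0,1/2)$ and is supported in $\Ball(0,1)$, and both $\zeta$ and $\sqrt{1-\zeta^2}$ are smooth.

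\begin{proof}[Proof of Lemma \ref{l1}]
(i) The first bound combines the diamagnetic and Hoffmann-Ostenhof inequalities. The function $|V|+|\Bs|$ lies in $L^{3/2}+L^\infty$, so it is infinitesimally form bounded with respect to $-\Delta$. Moreover $|\exc(R)|\le C(\rho+\rho^{1+b_+})$, and $\int\rho^{1+b_+}\le C_\lambda\|\nabla\sqrt\rho\|_2^{3b_+}$ with $3b_+<2$. This gives the second bound.

(ii) The energies of $\zeta_r\gamma_i\zeta_r$ converge to those of $\gamma_i$, so we may assume that all supports are compact. Suppose that a mass $m>0$ is missing. Given $\epsilon>0$, choose a normalized, compactly supported $\phi$ with $\la\phi,H^\infty\phi\ra\le\epsilon$, and add to the list $n\ge m$ copies of $\frac mn|\phi\ra\la\phi|$. As $\exc\le0$, their total energy is at most $m\epsilon+m^2J(|\phi|^2)/n$. We may therefore assume that the traces add up to $\lambda$. Use the trial state $\gamma_0+\sum_{i\ge1}U_{y_i}\gamma_iU_{y_i}^*$, let all $|y_i|$ and all mutual distances tend to infinity, and apply \eqref{far}.
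\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $(\gamma_n)$ be a minimizing sequence, with densities $R_n$ and $\rho_n$. Up to a subsequence, $\gamma_n$ converges weakly as an operator to some $\gamma_0\in\cP$. By Lemma \ref{l1}, $\rho_n$ is bounded in $L^1\cap L^3$. Since $\bA\in L^3_{\rm loc}$, the quantity $\Tr(-\Delta\,\zeta_r\gamma_n\zeta_r)$ is bounded for each $r$. Hence $R_n\to R_{\gamma_0}$ weakly in $L^3$ and strongly in $L^q_{\rm loc}$ for $1\le q<3$; see \cite[Lemma 3]{Gontier}. Let
\[
m_\infty:=\lim_{r\to\infty}\limsup_{n\to\infty}\sup_{|y|\ge r}\int_{\Ball(y,1)}\rho_n .
\]
If $m_\infty>0$, there are a subsequence and points $|y_n|\to\infty$ such that $U_{y_n}^*\gamma_nU_{y_n}$ converges in the same sense to some $\gamma'\in\cP^\infty\setminus\{0\}$. In cases (a)--(c) we use here that $a_{y_n}\to0$ locally uniformly. If $m_\infty=0$, we put $\gamma'=0$ and omit the cut-off at $y_n$ below.

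For fixed $r$ and large $n$, write $1=\zeta_r^2+\zeta_r(\cdot-y_n)^2+\omega_{r,n}^2$, and split $\gamma_n$ accordingly. The IMS localization error is $O(r^{-2})$. The cross terms in $J$ are non-negative, and $V=O(r^{-1})$ on the last two pieces. The exchange-correlation error is at most $C\int(\rho_n+\rho_n^{5/3})$, the integral being over the two transition shells. By local convergence, it tends to zero when $n\to\infty$ and then $r\to\infty$. Lower semicontinuity of the kinetic energy now gives
\[
I_\lambda\ge\cE(\zeta_r\gamma_0\zeta_r)+\cE^\infty(\zeta_r\gamma'\zeta_r)+\limsup_{n\to\infty}\cE^0(\omega_{r,n}\gamma_n\omega_{r,n})-o(1)\qquad(r\to\infty).
\]
Let $r_n\to\infty$ slowly enough, and set $\gamma_n''=\omega_{r_n,n}\gamma_n\omega_{r_n,n}$. Then $\Tr\gamma_n''\to\lambda-\alpha-\beta$, so that $\alpha+\beta\le\lambda$, and
\begin{equation}\label{split}
I_\lambda\ge\cE(\gamma_0)+\cE^\infty(\gamma')+\limsup_{n\to\infty}\cE^0(\gamma_n'').
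\end{equation}

The identity \eqref{pair} is trivial if $\alpha+\beta=0$. Otherwise, let $\gamma\in\cP$ have compact support and trace less than $\alpha+\beta$. For large $n$, Lemma \ref{l1} gives
\[
I_\lambda\le\cE(\gamma+\gamma_n'')=\cE(\gamma)+\cE^0(\gamma_n'')+o(1).
\]
With \eqref{split} and density, this shows that $\cE(\gamma_0)+\cE^\infty(\gamma')\le I_{\alpha+\beta}$. The reverse inequality is Lemma \ref{l1}(ii).

Finally, if $\beta=0$ then $m_\infty=0$, so $\sup_y\int_{\Ball(y,1)}\rho_{\gamma_n''}\to0$. By the vanishing lemma of Lions \cite{Lions84}, $\rho_{\gamma_n''}\to0$ in $L^q$ for $1<q<3$. Therefore $\liminf\cE^0(\gamma_n'')\ge0$, and \eqref{split} gives $I_\lambda\ge I_\alpha\ge I_\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
In case (a), take $\phi=U_y(\zeta_\ell\chi)/\|\zeta_\ell\|_2$, with the unit vector $\chi\in\C^2$ chosen so that the Zeeman energy is non-positive. By \eqref{gauge}, $|a_y|^2=o(\ell^{-2})$ on $\Ball(0,\ell)$, and the bound follows.

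In case (d), start from a normalized function of energy at most $\ell^{-2}$. The IMS formula produces a function of energy at most $C\ell^{-2}$ supported in some ball of radius $\ell/2$. A magnetic translation moves it into $\Ball(y,\ell)$.

In cases (b) and (c), let $a$ be any bounded vector potential and let $\kappa>0$. Let $\sigma'$ denote the Pauli matrices on a second copy of $\C^2$. Consider
\[
\mathcal C_a:=D_a+\ri\kappa\,\sigma'\cdot x,
\]
as an operator from $\{\Psi\in H^1(\R^3,\C^2\otimes\C^2):|x|\Psi\in L^2\}$ to $L^2$. In the sense of forms,
\[
\mathcal C_a^*\mathcal C_a=D_a^2+\kappa^2|x|^2+\kappa\,\sigma\cdot\sigma',\qquad\mathcal C_a\mathcal C_a^*=D_a^2+\kappa^2|x|^2-\kappa\,\sigma\cdot\sigma' .
\]
The eigenvalues of $\sigma\cdot\sigma'$ are $-3,1,1,1$, and $-\Delta+\kappa^2|x|^2$ has the simple lowest eigenvalue $3\kappa$. So $\mathcal C_0$ is a Fredholm operator of index one. The domain embeds compactly in $L^2$, hence $\mathcal C_a$ also has index one, and its kernel is non-trivial. One of the two $\C^2$-valued components of a kernel element gives a normalized $\psi$ with
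\[
\|D_a\psi\|_2^2+\kappa^2\||x|\psi\|_2^2\le3\kappa .
\]
Choose $a=a_y$ on $\Ball(0,\ell)$, $a=0$ elsewhere, and $\kappa=24\ell^{-2}$. At least half of the mass of $\psi$ then lies in $\Ball(0,\ell/2)$, and $\|D_a(\zeta_\ell\psi)\|_2\le C/\ell$. It remains to normalize $U_y(\zeta_\ell\psi)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Write $\rho=\rho_{\gamma_0}$ and $q=Z-\alpha>0$. Let $\rho_{\rm out}$ be the restriction of $\rho$ to the exterior of a fixed ball, chosen so that $\int\rho_{\rm out}\le q/16$. Fix $K$ with $C/K^2\le q/4$, where $C$ comes from Lemma \ref{l3}. For $x\in\Ball(y,\ell)$ with $\ell=K|y|^{1/2}$, the local Hardy inequality gives
\[
(V+\Phi_\rho)(x)\le-\frac{q+o(1)}{|y|}+2\Phi_{\rho_{\rm out}}(y)+C'\int_{\Ball(y,2\ell)}\big(\rho+|\nabla\sqrt\rho|^2\big).
\]
Average the last two terms over $r\le|y|\le2r$. By Newton's theorem the first has mean at most $q/(8r)$, and the second has mean $O(r^{-3/2})$. Hence there are arbitrarily distant points $y$ with $V+\Phi_\rho\le-q/(2|y|)$ on $\Ball(y,\ell)$. Since $\exc'\le0$, Lemma \ref{l3} provides infinitely many functions with disjoint supports on which $H_{\gamma_0}$ is negative.

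For every $\epsilon>0$ we have $|\exc'(R)|\le\epsilon+C_\epsilon(\tr R)^{2/3}$. By the Sobolev inequality, both mean-field operators are therefore bounded below, and are at least $-2\epsilon$ on functions supported outside a large ball. By Persson's argument, their essential spectra lie in $[0,\infty)$. In particular, $H_{\gamma_0}$ has infinitely many negative eigenvalues.

By Lemma \ref{l1}, the pair $(\gamma_0,\gamma')$ minimizes $\cE(\gamma_1)+\cE^\infty(\gamma_2)$ among pairs of total trace $\alpha+\beta$. Differentiating along segments, we see that $\gamma_0\oplus\gamma'$ minimizes $\Tr\big((H_{\gamma_0}\oplus H^\infty_{\gamma'})\gamma\big)$ over $0\le\gamma\le1$ with this trace. It therefore fills the lowest eigenvalues up to a Fermi level. This level is negative, and the statement on the ranges follows.

Finally, let $H\phi=E\phi$ with $E<0$, where $H$ is either operator. We use Agmon's identity
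\[
\la f\phi,(H-E)f\phi\ra=\tfrac12\int|\nabla f|^2|\phi|^2,\qquad f=(1-\zeta_r)\re^{\min(\delta|x|,n)} .
\]
For $r$ large and $\delta$ small, it bounds $f\phi$ in the form norm, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l5}]
Put $\gamma=\zeta_r\gamma'\zeta_r$ with $r=|y|^{1/2}$. By Lemma \ref{l4}, $\cE^\infty(\gamma)=\cE^\infty(\gamma')+O(|y|^{-2})$. In case (d), take $\gamma_y=U_y\gamma U_y^*$.

In cases (a) and (b) we use the flip of \cite{Gontier}, which is the time reversal $\Theta(\phi_1,\phi_2)=(\overline{\phi_2},-\overline{\phi_1})$. It changes the signs of $p$ and $\sigma$, and preserves the eigenvalues of the spin density matrix. Hence
\[
\cE^0(U_y\gamma U_y^*)+\cE^0(U_y\Theta\gamma\Theta^{-1}U_y^*)=2\cE^\infty(\gamma)+\int|a_y|^2\rho_\gamma .
\]
The last term is $o(|y|^{-1})$ by \eqref{gauge} and Lemma \ref{l4}. We take for $\gamma_y$ the better of the two states.
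\end{proof}

\begin{proof}[Proof of Lemma \ref{l6}]
By \eqref{pair} and Lemma \ref{l1},
\begin{equation}\label{sub}
\cE^\infty(\gamma')\le\sum_i\cE^\infty(\gamma_i)\qquad\text{whenever }\sum_i\Tr\gamma_i=\beta .
\end{equation}
For the moment, let $R=R_{\gamma'}$, $\rho=\rho_{\gamma'}$, $u=\sqrt\rho$, $T=\frac12\Tr(-\Delta\gamma')$, $J=J(\rho)$ and $X=c\int\tr R^{4/3}$. Minimality under dilations gives $X=2T+J$, so that $\cE^\infty(\gamma')=-T$. We shall use the duality inequality
\begin{equation}\label{dual}
\Big(\int fu\Big)^2\le\frac1{2\pi}J(f)\|\nabla u\|_2^2\le\frac1\pi J(f)\,T .
\end{equation}

\emph{Step 1: the mass.} H\"older's inequality and \eqref{dual} with $f=\rho$ give
\[
X^3\le c^3\beta\Big(\int u^3\Big)^2\le\frac{c^3\beta}\pi JT\le\frac{c^3\beta}{8\pi}X^2 .
\]
Thus $X\le\beta/8$. For a unit vector $\omega$, $t\in\R$ and $\ell>0$, let $s(x)=(1+\re^{(t-\omega\cdot x)/\ell})^{-1}$. Apply \eqref{sub} to $\sqrt s\,\gamma'\sqrt s$ and $\sqrt{1-s}\,\gamma'\sqrt{1-s}$. This gives
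\[
\iint\frac{\rho(x)\rho(x')s(x)(1-s(x'))}{|x-x'|}\le\int\frac{s(1-s)}{8\ell^2}\rho+c\int\big(1-s^{4/3}-(1-s)^{4/3}\big)\tr R^{4/3}.
\]
We integrate over $t$ and average over $\omega$. On the left, $s(x)(1-s(x'))\ge(s(x)-s(x'))_+$. The integral of the latter over $t$ is $(\omega\cdot(x-x'))_+$, whose mean is $|x-x'|/4$. On the right, we use $|\mathrm dt|=\ell\,\mathrm ds/(s(1-s))$ and
\[
\int_0^1\frac{1-s^{4/3}-(1-s)^{4/3}}{s(1-s)}\rd s=2\int_0^1\frac{1-s^{1/3}}{1-s}\rd s=\int_0^1\frac{6r^2\rd r}{1+r+r^2}\le\int_0^12r\rd r=1 .
\]
We obtain $\beta^2/4\le\beta/(8\ell)+\ell X$, and $\ell=1$ gives $\beta\le1$.

It follows that $|u\chi\ra\la u\chi|$ is a state. Its energy does not exceed that of $\gamma'$, by the Hoffmann-Ostenhof inequality and $\tr R^{4/3}\le\rho^{4/3}$. By \eqref{sub} the two energies are equal, and we replace $\gamma'$ by this state. Lemma \ref{l4}, elliptic regularity and the strong maximum principle give the stated properties of $u$. Applying \eqref{sub} to two copies of $\gamma'/2$, we get $J\le2(1-2^{-1/3})X\le X/2$. Since $X=2T+J$, this also gives $X\le4T$.

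\emph{Step 2: an upper bound on $Q$.} Put $P=\int u^{10/3}$. Differentiating the equation gives $L\partial_ju=-u\,\partial_jW$, whence
\[
Q=\tfrac89c\int u^{2/3}|\nabla u|^2-2\pi\int\rho^2 .
\]
Multiplying $Lu=0$ by $u^{5/3}$ and using $\mu<0$, we find
\[
\tfrac56\int u^{2/3}|\nabla u|^2\le\tfrac43cP-\int\Phi_\rho\,\rho^{4/3}.
\]
By symmetrization and \eqref{dual}, $\int\Phi_\rho\,\rho^{4/3}\ge2J(\rho^{7/6})\ge2\pi P^2/T$. By the Cauchy--Schwarz inequality, $\int\rho^2\ge cP^2/X\ge cP^2/(4T)$. Altogether,
\begin{equation}\label{Q}
\frac QT\le\frac{c^3}\pi f(s),\qquad f(s):=\frac{64}{45}s-\frac{79}{30}s^2,\qquad s:=\frac{\pi P}{cT}.
\end{equation}
The function $f$ increases on $[0,0.27]$, and $\max f<0.2$. Let $z_1=\beta^{2/3}/c$. We have $P\le\beta^{2/3}\|u\|_6^2$, and the sharp Sobolev inequality reads $3(\pi/2)^{4/3}\|u\|_6^2\le2T$. Hence $s\le1.15\,z_1$.

\emph{Step 3: a lower bound on $T/\beta$.} A polarized Gaussian orbital with density $m\,a^3\pi^{-3/2}\re^{-a^2|x|^2}$ has energy
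\[
\tfrac34ma^2+(2\pi)^{-1/2}m^2a-c(3/4)^{3/2}\pi^{-1/2}m^{4/3}a .
\]
Use $N$ such orbitals of mass $m=\beta/N$ in \eqref{sub}, and optimize in $a$. If $z:=z_1N^{-2/3}\le0.9$, the result is
\begin{equation}\label{gauss}
\frac{40}3\,\frac T\beta\ge\frac{c^3}\pi\cdot\frac{20}9z\Big(\sqrt{27/32}-z\Big)^2\ge\frac{c^3}\pi f_1(z),\qquad f_1(z):=\frac{20}9z(0.9-z)^2 .
\end{equation}
If $z_1\ge0.2$, choose for $N$ a power of two such that $z\in[0.2,0.32]$. On this interval $f_1>0.21>\max f$. If $z_1<0.2$, choose $N=1$. Then
\[
f(s)\le f(1.15z)\le1.64z-3.4z^2<1.8z-4z^2\le f_1(z).
\]
In both cases, \eqref{Q} and \eqref{gauss} give $\beta Q<\frac{40}3T^2$.
\end{proof}

The proofs of Lemmas \ref{l7} and \ref{l9} rest on two identities. Let $h$ be a real, divergence-free $C^1$ vector field. Then $\sum_j\sigma_j(\sigma\cdot\partial_jh)=\ri\,\sigma\cdot\curl h$, and so
\begin{equation}\label{id1}
D_{\curl h+a}\big[(1-\sigma\cdot h)v\big]=\sum_j\sigma_j(1-\sigma\cdot h)(p_j+a_j)v-(\sigma\cdot\curl h)(\sigma\cdot h)v .
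\end{equation}
Next, let $u$ be real and exponentially decaying with its first two derivatives, let $\rho=u^2$, and let $\chi$ be a constant unit spinor. Assume that $h$ and $\nabla h$ are bounded. Using $\curl h\times h=\dive(h\otimes h)-\frac12\nabla|h|^2$, we get
\begin{equation}\label{id2}
-\Re\big\la\sigma\cdot p\,u\chi,(\sigma\cdot\curl h)(\sigma\cdot h)u\chi\big\ra=\int u\nabla u\cdot(\curl h\times h)=\int\Big(\tfrac14|h|^2\Delta\rho-\tfrac12h\cdot(\nabla^2\rho)h\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l7}]
We use the notation of Lemma \ref{l6}. Let $F(\rho)=J(\rho)-c\int\rho^{4/3}$, and set
\[
F''[f]:=\iint\frac{\overline{f(x)}f(x')}{|x-x'|}-\frac{4c}9\int\rho^{-2/3}|f|^2,\qquad\cK_\bA(\psi):=\tfrac12\|D_\bA\psi\|_2^2+\int(W-\mu)|\psi|^2 .
\]
If $\|\psi\|_2^2=\beta$, the energy of $|\psi\ra\la\psi|$ with vector potential $\bA$ and $V=0$ exceeds $\cE^\infty(\gamma')$ by
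\begin{equation}\label{excess}
\cK_\bA(\psi)+\Big(F(|\psi|^2)-F(\rho)-\int W(|\psi|^2-\rho)\Big).
\end{equation}
We are free to rotate $u$, and with it $\rho$, $W$ and $L$. We are also free to choose $\chi$. We denote by $\Av$ the uniform average over these two independent choices, and put $\psi_0=u\chi$ and $\bn=\chi^*\sigma\chi$.

\emph{Step 1: a quadratic form.} Let $\cX=L^2(\R^3,\re^{-\delta|x|}\mathrm dx;\R^3)$. For $h\in\cX$, set $a(x)=\int_0^1t\,h(tx)\times x\rd t$. By scaling,
\[
\|\re^{-\delta|x|}a\|_2\le C\int_0^1t^{-1/2}\rd t\;\|h\|_\cX .
\]
If $\dive h=0$, then $\curl a=h$. Given $\eta\in C_c^\infty(\R^3,\C^2)$, define
\[
\tilde\eta=\eta+t_0\psi_0,\qquad\xi=\tilde\eta-(\sigma\cdot h)\psi_0,\qquad\phi=(1-\sigma\cdot h)(\psi_0+\tilde\eta)=\psi_0+\xi-(\sigma\cdot h)\tilde\eta .
\]
Here $t_0\in\R$ is determined by the condition $\Re\la\psi_0,\xi\ra=0$, and is linear in $(h,\eta)$. Where $h$ is $C^1$ and divergence-free, \eqref{id1} gives $D_{\curl h+a}\phi=d_0+d_1+d_2+d_3$, with $d_0=\sigma\cdot p\,\psi_0$ and
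\begin{align*}
d_1&=\sigma\cdot p\,\tilde\eta+\sigma\cdot a\,\psi_0-\textstyle\sum_j\sigma_j(\sigma\cdot h)p_j\psi_0,\\
d_2&=\sigma\cdot a\,\tilde\eta-\textstyle\sum_j\sigma_j(\sigma\cdot h)(p_j\tilde\eta+a_j\psi_0)-(\sigma\cdot\curl h)(\sigma\cdot h)\psi_0,\\
d_3&=-\textstyle\sum_j\sigma_j(\sigma\cdot h)a_j\tilde\eta-(\sigma\cdot\curl h)(\sigma\cdot h)\tilde\eta .
\end{align*}
The part of \eqref{excess} that is of second order in $(h,\eta)$ is
\[
q(h,\eta):=\tfrac12\|d_1\|_2^2+\Re\la d_0,d_2\ra+\int(W-\mu)\big(|\xi|^2-2\Re\psi_0^*(\sigma\cdot h)\tilde\eta\big)+2F''[\Re\psi_0^*\xi].
\]
We replace the only term containing $\curl h$ by the right side of \eqref{id2}. Then $q$ is defined for all $h\in\cX$. Moreover $q(0,\eta)\ge0$, since $\psi_0$ is a minimizer.

Fix increasing finite-dimensional subspaces $\mathcal V_n\subset C_c^\infty(\R^3,\C^2)$ whose union is dense in $H^1$. The form $q$ is bounded on $\cX\times\mathcal V_n$, uniformly in the rotation and in $\chi$. Therefore
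\[
q_n(h):=\Av\min_{\eta\in\mathcal V_n}\Big(q(h,\eta)+\frac1n\|\eta\|_2^2\Big)
\]
is a bounded quadratic form on $\cX$. It is non-increasing in $n$, and the optimal $\eta$ satisfies $\|\eta\|_{C^1}\le C_n\|h\|_\cX$. For $k\in\R^3$ and $\bw\in\C^3$, let
\[
M_n(k,\bw):=q_n\big(\Re(\bw\re^{\ri k\cdot x})\big)+q_n\big(\Im(\bw\re^{\ri k\cdot x})\big).
\]
This is a Hermitian form in $\bw$, bounded and continuous in $k$. In the next two steps we prove that, for some $n$ and some $c_0>0$,
\begin{equation}\label{symbol}
M_n(k,\bw)\le-c_0|\bw|^2+C|k\cdot\bw|^2\qquad\text{for all }k,\bw .
\end{equation}

\emph{Step 2: large wave vectors.} Let $|\bw|=1$ and $|k|\to\infty$. Take $\eta=0$, and add the contributions of the real and imaginary parts of the plane wave. Then $t_0\to0$ by the Riemann--Lebesgue lemma, and $\|\re^{-\delta|x|}a\|_2\to0$ by dominated convergence. The terms \eqref{id2} add up to zero, because the sum of the two matrices $h\otimes h$ is constant. The term $\frac12\|d_1\|_2^2$ contributes $T+o(1)$, and the term with $W-\mu$ contributes $\int(W-\mu)\rho+o(1)=-T+o(1)$. The last term contributes
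\[
2|\bn\cdot\bw|^2F''[\rho\,\re^{\ri k\cdot x}]+o(1)=-\tfrac89X|\bn\cdot\bw|^2+o(1).
\]
Since $\Av|\bn\cdot\bw|^2=1/3$, there is $k_0$ such that $M_n(k,\bw)\le-X/4$ for $|k|\ge k_0$ and all $n$.

\emph{Step 3: fixed wave vectors.} Let $\bw\ne0$ and $k\cdot\bw=0$. We show that $\lim_nM_n(k,\bw)<0$. Let $h$ be the real or imaginary part of the plane wave. Within this step, put $\bA=\curl h+a$ and $\bB=\curl\bA=(1+|k|^2)h$. Expanding $D_\bA^2$ and using $L\psi_0=0$, we can rewrite $q(h,\eta)$ as
\begin{equation}\label{S}
\tfrac12\int|\bA|^2\rho+\Re\la\xi,(\bA\cdot p+p\cdot\bA+\sigma\cdot\bB)\psi_0\ra+\la\xi,L\xi\ra+2F''[\Re\psi_0^*\xi].
\end{equation}
As $\eta$ varies, $\xi$ runs over a dense subset of $\{\xi\in H^1:\Re\la\psi_0,\xi\ra=0\}$. By monotone convergence, $\lim_nq_n(h)$ is the average of the infimum of \eqref{S} over this space. This infimum depends only on $\bB$, because \eqref{S} is invariant under $(\bA,\xi)\mapsto(\bA+\nabla\theta,\xi-\ri\theta\psi_0)$. Let $\chi^\perp$ be a unit spinor orthogonal to $\chi$.

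Suppose first that $\widehat\rho$ does not vanish identically on the sphere of radius $|k|$. This includes $k=0$. For $\xi=zu\chi^\perp$ with $z\in\C$, the expression \eqref{S} equals a constant plus
\[
\Re\Big(\bar z\,(\chi^\perp)^*\Big(\sigma\cdot\int\rho\bB\Big)\chi\Big).
\]
For the real or the imaginary part of the wave, this is unbounded below on a set of rotations and spinors of positive measure. Hence $\lim_nM_n=-\infty$.

Suppose now that $\widehat\rho$ vanishes on that sphere. By homogeneity and gauge invariance, we may take $\bA=\bw'\re^{\ri k\cdot x}$ with $|\bw'|=1$ and $k\cdot\bw'=0$, so that $|\bB|=|k|$. For each real field, write $\xi=(\xi_1+\ri\xi_0)\chi+(\xi_2+\ri\xi_3)\chi^\perp$ with real $\xi_j$. Adding the contributions of $\Re\bA$ and $\Im\bA$ amounts to taking the $\xi_j$ complex in
\[
\frac\beta2+\la\xi_0,L\xi_0\ra-2\Re\la\xi_0,\bA\cdot\nabla u\ra+\sum_{j=1}^3\Big(\la\xi_j,L\xi_j\ra+\Re\la\xi_j,B_ju\ra\Big)+2F''[u\xi_1],
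\]
with the constraint $\int u\xi_1=0$. Here $B_1=\bn\cdot\bB$, $B_2$, $B_3$ are the components of $\bB$ in a real orthonormal frame. Thus $\Av|B_1|^2=|k|^2/3$ and $\Av(|B_2|^2+|B_3|^2)=2|k|^2/3$. Note that $Q\ge0$, since $L\ge0$. Set
\[
\kappa=\frac{|k|^2}2,\qquad\tau=\frac{2T}{3\beta},\qquad w=\frac Q{3\beta},\qquad s=\frac\tau{\kappa\tau+w},\qquad\vartheta=2s\tau .
\]
We use $\re^{-\ri k\cdot x}L\re^{\ri k\cdot x}=L+k\cdot p+\kappa$ and the fact that $|\widehat u|^2$ is even, and we make three choices.
\begin{itemize}
\item Take $\xi_0=s\,\bA\cdot\nabla u$. Its mean contribution is $\beta\big(s^2(\kappa\tau+w)-2s\tau\big)=-\beta\vartheta/2$.
\item For $j=2,3$, take $\xi_j=-|k|^{-2}B_jf$ with $f=(1-s\,k\cdot p)u$. We have
\[
\Av\la f,(L+k\cdot p+\kappa)f\ra=\beta\kappa\big(1+2s^2(\kappa\tau+w)-4s\tau\big)=\beta\kappa(1-\vartheta),\qquad\la f,u\ra=\beta .
\]
The mean contribution of these two components is $\frac23\beta\big(\frac{1-\vartheta}2-1\big)=-\beta(1+\vartheta)/3$.
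\item Take $\xi_1=-zB_1u$ with $z\in\R$. The constraint holds because $\widehat\rho$ vanishes on the sphere. By \eqref{num}, $F''[\rho\,\re^{\ri k\cdot x}]\le2J-\frac49X\le\frac{20}9T=\frac{10}3\beta\tau$. The mean contribution is at most $\frac23\beta\kappa\big(z^2(\kappa+\frac{20}3\tau)-z\big)$. For the best $z$, this equals $-\frac\beta6\cdot\frac{3\kappa}{3\kappa+20\tau}$.
\end{itemize}
Including the term $\beta/2$, the total is at most
\[
\frac\beta6\Big(\frac{20\tau}{3\kappa+20\tau}-5\vartheta\Big)=\frac\beta6\Big(\frac{20\tau}{3\kappa+20\tau}-\frac{20\tau}{2\kappa+2w/\tau}\Big).
\]
This is negative, because the last inequality in \eqref{num} says that $w<10\tau^2$.

The increasing open sets $\{M_n<0\}$ therefore cover the compact set $\{|k|\le k_0,\ |\bw|=1,\ k\cdot\bw=0\}$. With Step 2, we obtain $n$ and $c_0>0$ such that $M_n(k,\bw)\le-2c_0|\bw|^2$ whenever $k\cdot\bw=0$. This implies \eqref{symbol}: for $|k|\le1$ by compactness, and for $|k|\ge1$ by splitting $\bw$ into its components along $k$ and orthogonal to $k$. We fix this $n$.

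\emph{Step 4: trial states in the given field.} We return to the field $\bB$ of the theorem. Put $h=(1-\Delta)^{-1}\bB$, $h_y=h(y+\cdot)$ and $N(y)=\|h_y\|_\cX$. The Yukawa kernel lies in $L^2\cap W^{1,1}$ and decays exponentially, as does its gradient. Hence $h\in L^2_{\rm loc}$, $h$ is $C^1$ outside a ball, and $h$ and $\nabla h$ vanish at infinity. Moreover $\dive h=0$ and $\bB=\curl\curl h+h$. So on $\Ball(0,r)$, with $r=|y|^{1/2}$, the potential $\bA(y+\cdot)$ is gauge equivalent to $\bA'=\curl h_y+a$, where $a$ is built from $h_y$ as in Step 1. Note that
\[
\epsilon:=N(y)+\sup_{\Ball(y,r)}(|h|+|\nabla h|)\to0\qquad\text{as }|y|\to\infty .
\]

Choose a rotation, a spinor and $\eta\in\mathcal V_n$ such that $q(h_y,\eta)\le q_n(h_y)$ and $\|\eta\|_{C^1}\le CN$. Let $\phi_\pm$ be the function $\phi$ associated with $\pm(h_y,\eta)$, and let $\psi_\pm$ be $\zeta_r\phi_\pm$ normalized to mass $\beta$. We average \eqref{excess} over the two pairs $(\pm\bA',\psi_\pm)$. Since $u$ decays exponentially and $\eta$ has a fixed support, the region $|x|\ge r/2$ contributes $O(|y|^{-2})$ to all quantities below, including $q$ and the integration by parts \eqref{id2}. We omit these errors until the end of the step.

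On $\Ball(0,r)$ we have $\|d_1\|_2\le CN$ and $\|d_2\|_2+\|d_3\|_2\le C\epsilon N$. In particular $\cK_{\pm\bA'}(\zeta_r\phi_\pm)=O(N)$. Since $\|\zeta_r\phi_\pm\|_2^2=\beta+O(N^2)$, normalization changes $\cK$ by $O(N^3)$. The terms of odd degree cancel in the average, and those of degree four or six are $O(\epsilon N^2)$.

For the bracket in \eqref{excess}, note that $\psi_\pm-\psi_0$ is $O(\epsilon)$ in $L^\infty$ and equals $\pm\xi+O(\epsilon N)$ in $L^2$. The second derivative of $z\mapsto|z|^{8/3}$ is H\"older continuous with exponent $2/3$. The Hartree part of the bracket is $J(|\psi_\pm|^2-\rho)$, where $J$ is a bounded quadratic form on $L^{6/5}$, and $|\psi_\pm|^2-\rho=\pm2\Re\psi_0^*\xi+o(N)$ in $L^{6/5}$. So the bracket equals $2F''[\Re\psi_0^*\xi]+o(N^2)$.

The energy of $\psi_-$ with potential $-\bA'$ equals that of $\Theta\psi_-$ with potential $\bA'$. After a change of gauge and a translation, the better of $\psi_+$ and $\Theta\psi_-$ gives a state $\gamma_y$ of trace $\beta\le1$, supported in $\Ball(y,r)$, with
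\begin{equation}\label{trial}
\cE^0(\gamma_y)-\cE^\infty(\gamma')\le q_n(h_y)+o(1)N(y)^2+O(|y|^{-2}).
\end{equation}

\emph{Step 5: averaging over positions.} Suppose that \eqref{key} fails. Then the left side of \eqref{trial} is at least $c_1/|y|$ for some $c_1>0$ and all large $|y|$. Consequently
\begin{equation}\label{contra}
q_n(h_y)\ge-o(1)N(y)^2\qquad\text{and}\qquad N(y)^2\ge c_2/|y|
\end{equation}
for large $|y|$, with $c_2>0$. The second bound shows that $h\notin L^2$. For $s>0$, let $f=\re^{-s|x|}h$ and $f_y=f(y+\cdot)$. Then $\|f\|_2\to\infty$ as $s\to0$, and $\|\dive f\|_2\le s\|f\|_2$. Plancherel's theorem for the $\cX$-valued function $y\mapsto f_y$, together with \eqref{symbol}, gives
\[
\int q_n(f_y)\rd y=\int M_n(k,\widehat f(k))\rd k\le-(c_0-Cs^2)\|f\|_2^2 .
\]
On the other hand, $|f_y(x)-\re^{-s|y|}h_y(x)|\le s|x|\re^{s|x|}|f_y(x)|$. For small $s$, it follows that
\[
\int\|f_y-\re^{-s|y|}h_y\|_\cX^2\rd y\le Cs^2\|f\|_2^2,\qquad\int\re^{-2s|y|}N(y)^2\rd y\le C\|f\|_2^2 .
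\]
Therefore
\[
\int q_n(f_y)\rd y=\int\re^{-2s|y|}q_n(h_y)\rd y+O(s)\|f\|_2^2\ge-o(\|f\|_2^2)\qquad(s\to0).
\]
In the last step we used \eqref{contra} and the fact that any bounded set of points $y$ contributes $O(1)$. The two estimates contradict each other.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l8}]
(i) Let $-\omega=\min_{t>0}G_*(t)/t<0$. Then $\int G_*(u^2)\ge-\omega m$, and trial functions that are constant on a large ball give $j(m)=-\omega m+o(m)$ as $m\to\infty$. The dilation $u(\cdot/\theta^{1/3})$ shows that $j(\theta m')<\theta j(m')$ if $\theta>1$ and $j(m')<0$. Since $j\le0$ and $j(m)<0$, the strict subadditivity follows. By concentration-compactness \cite{Lions84}, minimizing sequences are relatively compact in $H^1$ up to translations.

A non-negative minimizer $u_*$ is positive and solves $L_*u_*=0$. The Pohozaev identity gives $\mu_*m=j(m)-\frac23T_*<0$. At a maximum point of $u_*$ we have $G_*'(u_*^2)\le\mu_*<0$, and so $u_*^2<t_*$ everywhere. After a fixed rescaling of $u_*$ and $x$, the equation thus takes the form
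\[
-\Delta v=v^{5/3}-v^3-\omega'v,\qquad\omega'>0 .
\]
We use the following facts from \cite[Theorem 2 and Section 3.2]{LRN}. For every sufficiently large value of $\int v^2$, there is exactly one $\omega'$ and, up to translations, one positive decaying solution with this mass. It is radial decreasing. The kernel of its linearized operator $\mathcal L$ is spanned by the $\partial_jv$. The derivative of the mass with respect to $\omega'$, which equals $-2\la v,\mathcal L_{\rm rad}^{-1}v\ra$, is positive.

In particular $u_*$ is unique up to translations. By minimality, $L_*+\Gamma_*\ge0$ on $\{u_*\}^\perp$, and its essential spectrum starts at $|\mu_*|>0$. If coercivity failed, there would be $f\ne0$, orthogonal to $u_*$ and to the $\partial_ju_*$, with $(L_*+\Gamma_*)f=zu_*$ for some $z\in\R$. Then $f=z(L_*+\Gamma_*)^{-1}_{\rm rad}u_*$, and $\la u_*,f\ra=0$ forces $z=0$. This contradicts $f\ne0$.

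Let $X_*=\int u_*^{8/3}$. The asymptotics of $j$ give $T_*=o(m)$ and $X_*\ge\omega m/2$ for large $m$. The virial identity $2T_*-X_*+3\int u_*^4=0$ yields
\[
\int\Gamma_*u_*^2=4\int u_*^4-\tfrac89X_*=\tfrac49X_*-\tfrac83T_*,
\]
which is at least $40T_*$ for large $m$.

(ii) Fix an interval $[t_1,t_2]\subset(0,u_*(0)^2)$. Choose $G_1\in C^3$, supported in this interval, which is not $C^\infty$ on any of its subintervals. Let $G=G_*+sG_1$. By (i), the implicit function theorem applies in $H^2_{\rm rad}\times\R$ to the equation for $(u,\mu)$ together with the mass constraint. For small $(s,\nu)$ it gives a solution which depends continuously on $(s,\nu)$ and equals $(u_*,\mu_*)$ at the origin. The eigenvalue $\mu$ remains the lowest one, so $u>0$. The potential $W$ is uniformly close to $G_*'(u_*^2)$, which gives the uniform exponential decay.

Take first $\nu=0$ and $s>0$ small. Since $t_2<\rho(0)<t_*$, the density $\rho$ is smooth near the origin. It is not smooth on all of $\R^3$. Otherwise $G'(\rho)=\mu+\Delta u/(2u)$ would be smooth, and at a point where $t_1<\rho<t_2$ and $\nabla\rho\ne0$ this would contradict the choice of $G_1$.

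We claim that the real radial function $\widehat\rho$ takes both signs at arbitrarily large radii. Suppose instead that it has a constant sign outside a ball. Let $\varphi_t$ be a compactly supported approximate identity with $\widehat\varphi_t\ge0$. For each $N$, the numbers $(\varphi_t*(-\Delta)^N\rho)(0)$ stay bounded as $t\to0$. By Fatou's lemma, $|k|^{2N}\widehat\rho\in L^1$ for every $N$. So $\rho$ is smooth, which is false.

Choose radii $s^{-1}<k_1<k_2$ at which $\widehat\rho$ has strictly opposite signs. These signs persist for some sufficiently small $\nu\in(0,k_2^{-8})$. For this $\nu$, the function $\widehat\rho$ vanishes at some radius $k\in(k_1,k_2)$. Letting $s\to0$ produces the sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l9}]
Suppose that, along a subsequence, some $\psi$ violates \eqref{lower}. All limits below are taken along this subsequence. Write $L=-\frac12\Delta+W-\mu$, $\Gamma=2\rho G''(\rho)$ and $\bY'=\curl\bY=-(\cos x_3,\cos x_1,\cos x_2)$. From $|\nabla\varepsilon|\le C\varepsilon^3$ and $\varepsilon(y+x)\le C\varepsilon(y)(1+|x|)^{1/2}$, we get
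\begin{equation}\label{hprop}
\|h\|_\infty+\|\nabla h\|_\infty\le C/k,\qquad\big|h(y+x)-\varepsilon(y)\bY'(k(y+x))\big|\le C\varepsilon(y)^3(1+|x|)^3 .
\end{equation}

\emph{Step 1: $\psi$ is close to a polarized cluster.} Since $\|\bA\|_\infty\to0$ and $\nu\to0$, the functions $\psi$ are bounded in $H^1$, and
\[
\tfrac12\|\nabla\psi\|_2^2+\int\tr G_*(R_\psi)\le j(m)+o(1).
\]
Let $\rho^\pm$ be the eigenvalues of $R_\psi$. Then $\sqrt{\rho^\pm(x)}$ are the singular values of the $2\times\infty$ matrix $\psi(x)$. The vector of singular values is a $1$-Lipschitz function of a matrix in Hilbert--Schmidt norm, so $\sum_\pm|\nabla\sqrt{\rho^\pm}|^2\le|\nabla\psi|^2$. Hence $j(\int\rho^+)+j(\int\rho^-)\le j(m)+o(1)$. By Lemma \ref{l8}(i) and the continuity of $j$, we have $\int\rho^-\to0$, and a translate of $\sqrt{\rho^+}$ converges to $u_*$ in $H^1$. The same translate of $\psi$ satisfies $\la\psi,L_*\psi\ra\to0$. Since $0$ is the simple, isolated lowest eigenvalue of $L_*$, this translate is at distance $o(1)$ in $H^1$ from $u_*\chi$, for some unit vector $\chi\in\C^2\otimes\ell^2$.

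Put $v=(1-\sigma\cdot h)^{-1}\psi$, so that $\|v-\psi\|_{H^1}\to0$. Choose $y\in\R^3$ and a unit vector $\chi$ that minimize $\|v-u(\cdot-y)\chi\|_2$, and move the origin to $y$. Write $v=u\chi+\eta$ and $\eta_1=\Re\chi^*\eta$. Then
\[
\|\eta\|_{H^1}\to0,\qquad\int\eta_1\nabla u=0,\qquad\int u\eta=t\chi\quad\text{with }t\in\R .
\]
The vector $\bn=\chi^*\sigma\chi$ satisfies $|\bn|\to1$, because $\int\rho^-\to0$. We abbreviate $\varepsilon=\varepsilon(y)$ and $d=\varepsilon+\|\eta\|_{H^1}$. From \eqref{hprop} and the vanishing of $\widehat\rho$ at radius $k$,
\begin{equation}\label{osc}
\int\rho\,h=O(\varepsilon^3),\qquad\int h\,\Delta\rho=O(\varepsilon^3),\qquad\varepsilon^{-1}h\rightharpoonup0,\qquad\varepsilon^{-2}h\otimes h\rightharpoonup\tfrac12\mathrm{Id}.
\end{equation}
The weak limits can be tested against the functions of $u$ that occur below, since those converge and decay exponentially, uniformly along the sequence. Expanding the constraint $\|(1-\sigma\cdot h)v\|_2^2=m$ and using the first relation in \eqref{osc}, we find $t=O(d^2)$.

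\emph{Step 2: the potential terms.} Let $\omega=\psi-u\chi$. We claim the pointwise bound
\begin{equation}\label{taylor}
\tr G(R_\psi)\ge G(\rho)+G'(\rho)(|\psi|^2-\rho)+\Gamma\,(\Re\chi^*\omega)^2-C|\omega|^{8/3}.
\end{equation}
It is clear where $|\omega|$ exceeds a fixed small constant. Elsewhere, $|\psi|^2\le t_3$ for a fixed $t_3<t_*$, and $\sqrt{\rho^-}\le|\omega|+o(1)$ is small. The function $G'$ decreases near $0$, and is bounded above by a negative constant on the rest of $[0,t_3]$. Hence $G'(\rho^++s)\le G'(s)$ for $0\le s\le\rho^-$, which gives $\tr G(R_\psi)\ge G(|\psi|^2)$. Now \eqref{taylor} is Taylor's formula for $z\mapsto G(|z|^2)$, whose second derivative is H\"older continuous with exponent $2/3$ on $\{|z|^2\le t_3\}$.

We have $\omega=\eta-(\sigma\cdot h)v$, so $\|\omega\|_{8/3}\le Cd$. By convexity, $J(|\psi|^2)\ge J(\rho)+\int\Phi_\rho(|\psi|^2-\rho)$. The nuclear attraction is at most
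\[
C\nu\big((1+|y|)^{-1}+\|\eta\|_{H^1}^2\big)=o(d^2),
\]
because $\nu\le k^{-8}$ and $(1+|y|)^{-1}\le k^4\varepsilon^2$. Let $\mathcal D\le0$ be the left side of \eqref{lower} minus its right side. We have shown that
\begin{equation}\label{D}
\mathcal D\ge\cK(v)+\int\Gamma\,(\eta_1-u\,\bn\cdot h)^2-o(d^2),
\end{equation}
where $\cK(v):=\frac12\|D_\bA(1-\sigma\cdot h)v\|_2^2+\int(W-\mu)|(1-\sigma\cdot h)v|^2$.

\emph{Step 3: the kinetic term.} We expand $\cK(u\chi+\eta)$ by means of \eqref{id1} with $a=0$. By \eqref{hprop}, $\cK(\eta)=\la\eta,L\eta\ra+o(d^2)$. Using $\frac12|\nabla u|^2+(W-\mu)\rho=\frac14\Delta\rho$, then \eqref{id2} and \eqref{osc}, we get
\[
\cK(u\chi)=\tfrac14\int\Delta\rho\,\big(1-2\bn\cdot h+2|h|^2\big)-\tfrac12\int h\cdot(\nabla^2\rho)h+o(\varepsilon^2)=o(\varepsilon^2).
\]
In the cross term between $u\chi$ and $\eta$, the part independent of $h$ vanishes because $Lu=0$. The parts of degree at least two in $h$ are $o(d^2)$. The part linear in $h$, added to the cross term of the integral in \eqref{D}, has the form
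\[
\Lambda(\eta)=\Re\la f_0,\eta\ra+\sum_{j=1}^3\Re\la f_j,\partial_j\eta\ra,\qquad|f_j|\le2|h||\nabla u|\quad(j=1,2,3).
\]
Each of $f_0,\dots,f_3$ is a finite sum of products of a component of $h$, one of the functions $\partial_iu$, $(W-\mu)u$, $\Gamma u$, and a bounded constant vector. So \eqref{osc} gives
\[
\sum_{j=0}^3\|f_j\|_{H^{-1}}=o(\varepsilon),\qquad\sum_{j=1}^3\|f_j\|_2^2\le(36T_*+o(1))\varepsilon^2,\qquad\int\Gamma\rho\,(\bn\cdot h)^2\ge(20T_*-o(1))\varepsilon^2 .
\]
The last bound uses Lemma \ref{l8}(i) and $|\bn|\to1$. With $\cH(\xi):=\la\xi,L\xi\ra+\int\Gamma(\Re\chi^*\xi)^2$, the estimate \eqref{D} becomes
\[
\mathcal D\ge\cH(\eta)+\Lambda(\eta)+20T_*\varepsilon^2-o(d^2).
\]

\emph{Step 4: completing the square.} Let $\eta_0=(1-\Delta)^{-1}(\sum_{j=1}^3\partial_jf_j-f_0)$. Then $\Lambda(\eta)=-\Re\la\eta_0,\eta\ra_{H^1}$, $\|\eta_0\|_2=o(\varepsilon)$ and $\|\nabla\eta_0\|_2^2\le(36T_*+o(1))\varepsilon^2$. The form $\cH(\xi)-\frac12\|\nabla\xi\|_2^2$ is bounded on $L^2$, so
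\[
\cH(\eta)+\Lambda(\eta)=\cH(\eta-\eta_0)-\tfrac12\|\nabla\eta_0\|_2^2+o(d^2).
\]
The gap of $L_*$ and the coercivity of $L_*+\Gamma_*$ are stable under the convergence in Lemma \ref{l8}(ii). Hence there is $c_1>0$ such that, far enough along the sequence,
\[
\cH(\xi)\ge c_1\|\xi\|_{H^1}^2-C\Big|\int u\xi\Big|^2-C\Big|\int(\Re\chi^*\xi)\nabla u\Big|^2 .
\]
For $\xi=\eta-\eta_0$, the last two terms are $o(d^2)$ by Step 1. We conclude that
\[
\mathcal D\ge c_1\|\eta-\eta_0\|_{H^1}^2+2T_*\varepsilon^2-o(d^2).
\]
Since $d^2\le C(\|\eta-\eta_0\|_{H^1}^2+\varepsilon^2)$, the right side is eventually positive. This contradicts $\mathcal D\le0$.
\end{proof}

\end{document}
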